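\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness of the local maximum of the generalized extreme value likelihood, and the sharp range of its global optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood of the three-parameter generalized extreme value distribution is unbounded, so the maximum likelihood estimator is defined as a local maximizer. We prove that for every true shape $\xi_0>-1$, almost surely for all large $n$, the likelihood has exactly three stationary points in the entire parameter space: one local maximum, which is consistent, and two saddle points. The local maximum is global over $-1\le\xi\le n-1$ if and only if $\xi_0<e^{-\gamma}\approx0.561$, where $\gamma$ is Euler's constant. This extends a theorem of Zhang and Shaby below the threshold and refutes it from the threshold on, where the bound $n-1$ must be lowered by $(\gamma+\log\xi_0+o(1))\,n/\log n$. We give corresponding results for block maxima. In finite samples the number of local maxima can be arbitrarily large, which disproves a conjecture of Rockette, Antle and Klimko.
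\end{abstract}

\section{Introduction}\label{sec:intro}

The generalized extreme value (GEV) distribution has served as the model for sample maxima since \citet{FT}, and it is usually fitted by maximum likelihood. The estimator is awkward to define, because the support depends on the parameters and the likelihood is unbounded for every sample. One therefore settles for a local maximum. Two questions follow: is there only one, and over which part of the parameter space is it the largest value of the likelihood? This paper answers both for large samples.

For $\theta=(\tau,\mu,\xi)\in\Theta=(0,\infty)\times\R\times\R$, the GEV distribution function is
\[
P_\theta(y)=\exp\Big\{-\Big(1+\xi\,\frac{y-\mu}{\tau}\Big)^{-1/\xi}\Big\},\qquad 1+\xi\,\frac{y-\mu}{\tau}>0,
\]
with the usual limit at $\xi=0$. Given $Y_1,\dots,Y_n$, let $\Omega_n$ be the open set of $\theta$ for which this inequality holds at every observation. Let $L_n$ be the log-likelihood on $\Omega_n$, and put $L_n=-\infty$ elsewhere. The true parameter is $\theta_0=(\tau_0,\mu_0,\xi_0)$.

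\citet{Smith} studied local maxima in a class of nonregular models that contains the case $\xi<0$. \citet{Dombry} proved that a strongly consistent local maximum exists when $\xi_0>-1$, even for block maxima from a distribution that is only in a domain of attraction. Asymptotic normality for $\xi_0>-1/2$ is due to \citet{BS} for GEV samples and to \citet{DF} for block maxima.

The closest work is that of \citet{ZS}. Their Theorem 1.1 states that for GEV samples with $\xi_0>-1/2$, the consistent local maximum is eventually the unique maximizer over $-1/2<\xi<n-1$. For block maxima of a time series, \citet{CPR} obtain a unique maximizer over a restricted parameter space with probability tending to one, under further conditions and in the asymptotically normal regime. There are related results for the generalized Pareto distribution \citep{DPR} and for Fr\'echet regression with known endpoint \citep{RS}. The GEV results just cited do not exclude other, lower local maxima, which a numerical optimizer could return. For the three-parameter Weibull distribution, that is, for $\xi<0$ after a change of sign, \citet{RAK} conjectured that there are never more than two stationary points; see \citet{GERAD} for this formulation and \citet{Tz} for a parity rule.

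Our argument has two steps.
\begin{enumerate}[label=\textbf{(\Roman*)},ref=(\Roman*)]
\item\label{stepI} We locate every stationary point of $L_n$, with no restriction on the parameters, and determine its type.
\item\label{stepII} We compare the height of the local maximum with the supremum of $L_n$ at $\xi=-1$ and at shapes that grow with $n$.
\end{enumerate}
The results are as follows. ``Nondegenerate'' means that the Hessian is nonsingular.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $Y_1,Y_2,\dots$ be independent with distribution $P_{\theta_0}$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $\xi_0>-1$, then almost surely, for all large $n$, $L_n$ has exactly three stationary points in $\Omega_n$, all nondegenerate. One is a local maximum $\hat\theta_n$, and $\hat\theta_n\to\theta_0$. The other two are saddle points, whose shapes satisfy $n(1+\xi_n^-)\to0$ and $\xi_n^+\sim n/\log n$.
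\item If $\xi_0<-1$, then almost surely, for all large $n$, $L_n$ has exactly one stationary point, and it is a saddle point.
\item If $\xi_0=-1$, the probabilities that $L_n$ has no local maximum and that it has exactly one both tend to $1/2$.
\end{enumerate}
\end{theorem}

Let $\gamma$ be Euler's constant, and write
\[
\Theta(B)=\{\theta\in\Theta:-1\le\xi\le B\},\qquad B_n(s)=n-1-\frac{sn}{\log n}.
\]

\begin{theorem}[Global optimality]\label{thm:global}
In the setting of Theorem \ref{thm:unique}\textup{(A)}, the following hold almost surely for all large $n$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $-1<\xi_0<e^{-\gamma}$, then $\hat\theta_n$ is the unique maximizer of $L_n$ over $\Theta(n-1)$.
\item Let $\xi_0\ge e^{-\gamma}$ and fix $s\ge0$. If $s>\gamma+\log\xi_0$, then $\hat\theta_n$ is the unique maximizer over $\Theta(B_n(s))$. If $s<\gamma+\log\xi_0$, it is not a maximizer over this set.
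\item If $\xi_0\ge e^{-\gamma}$, the supremum of $L_n$ over $-1/2<\xi<n-1$ exceeds $L_n(\hat\theta_n)$ and is not attained.
\end{enumerate}
\end{theorem}

\begin{remark}
The range in (A) cannot be enlarged, since $L_n$ is unbounded on every slice with $\xi<-1$ or $\xi>n-1$. By (A) and (B), the restriction $-1\le\xi\le cn$, for any fixed $c\in(0,1)$, works for every $\xi_0>-1$.
\end{remark}

\begin{remark}\label{rem:ZS}
Part (C) contradicts Theorem 1.1 of \citet{ZS} when $\xi_0\ge e^{-\gamma}$. For example, if $\tau_0=\xi_0=1$, then $L_n(\hat\theta_n)/n\to-1-2\gamma$, whereas the supremum of $L_n/n$ at $\xi=n-1$ tends to $-1-\gamma$. The first inequality in their Appendix E.1 cannot hold in general: multiplying the data by a constant leaves its left side unchanged and can make its right side arbitrarily negative. We use their profile likelihood formula, but none of their asymptotic results.
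\end{remark}

Now let $X_1,X_2,\dots$ be independent with a distribution function $F$ in the max-domain of attraction of the GEV distribution with shape $\xi_0$. Let $L_n$ be the GEV log-likelihood of the maxima of the first $n$ disjoint blocks of length $m=m(n)$.

\begin{theorem}[Block maxima]\label{thm:bm}
Suppose that $\xi_0>-1$ and $m/\log n\to\infty$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Fix $\eps\in(0,1)$. Almost surely, for all large $n$, $L_n$ has exactly one local maximum $\hat\theta_n$ with $\xi\le n^{1-\eps}$. It is the unique maximizer over $\Theta(n^{1-\eps})$, and $\hat\theta_n\to(1,0,\xi_0)$ when the maxima are normalized as in \eqref{eq:normalize}.
\item If, in addition, $F$ is H\"older continuous and $\log m=o(\sqrt n)$, then Theorem \ref{thm:unique}\textup{(A)} and Theorem \ref{thm:global}\textup{(A)--(B)} hold for the normalized maxima.
\end{enumerate}
\end{theorem}

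The hypotheses of part (A) are exactly those under which \citet{Dombry} proved existence. The last result shows that uniqueness is only a large-sample property. It disproves the conjecture of \citet{RAK}.

\begin{theorem}[Finite samples]\label{thm:finite}
For every $k$ and all sufficiently large $n$, there is a nonempty open set of samples in $\R^n$ for which $L_n$ has at least $k$ local maxima with $-1<\xi<0$.
\end{theorem}

Section \ref{sec:prelim} reduces the problem to a profile likelihood in one variable. Section \ref{sec:boundary} lists the properties of the sample that we need; after it, almost all of the argument is deterministic. Section \ref{sec:proof} carries out steps \ref{stepI} and \ref{stepII}. Longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{The likelihood function and its support}

We write $\av{f}=n^{-1}\sum_if_i$ for a sample average, and $Y_{(1)}\le\dots\le Y_{(n)}$ for the ordered sample, which is assumed not to be constant. An increasing affine map of the data transforms $(\tau,\mu)$, preserves $\xi$ and adds a constant to $L_n$. We may therefore assume $Y_{(1)}<0<Y_{(n)}$. Put
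\[
T_\lambda(y)=\lambda^{-1}\log(1+\lambda y),\qquad T_0(y)=y,\qquad Z_i=T_\xi\Big(\frac{Y_i-\mu}{\tau}\Big),\qquad u_i=e^{-Z_i}.
\]
At the true parameter the $u_i$ are standard exponential. For $\theta\in\Omega_n$ we have $\tau-\xi\mu>0$ and
\[
Z_i=aT_\lambda(Y_i)+b,\qquad\text{where}\quad a=\frac1{\tau-\xi\mu},\quad \lambda=\xi a,\quad b=T_\xi(-\mu/\tau).
\]
The map $\theta\mapsto(\lambda,a,b)$ is a diffeomorphism from $\Omega_n$ onto $I_n\times(0,\infty)\times\R$, where $I_n=(-1/Y_{(n)},-1/Y_{(1)})$. It sends $(1,0,\xi_0)$ to $(\xi_0,1,0)$. For $\xi\ne0$, the endpoint of the fitted distribution is $\beta=\mu-\tau/\xi=-1/\lambda$. In these coordinates
\begin{equation}\label{eq:L}
L_n/n=\log a-\av{\log(1+\lambda Y)}-\av{Z+e^{-Z}}.
\end{equation}

\subsection{Profile likelihood}

We first profile at a fixed endpoint, as is customary for the Weibull distribution. Let $\ell_n(\lambda)=\sup_{a,b}L_n$ and $\chi(u)=(u-1)\log u$. The function $\chi$ is nonnegative and strictly convex.

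\begin{proposition}\label{prop:profile}
For each $\lambda\in I_n$, $L_n$ has a negative definite Hessian in $(a,b)$ and a unique maximizer $(\tilde a(\lambda),\tilde b(\lambda))$. The maximizer is smooth in $\lambda$ and is characterized by
\begin{equation}\label{eq:S12}
\av{u}=1,\qquad \av{\chi(u)}=1.
\end{equation}
The profile $\ell_n$ tends to $+\infty$ at both ends of $I_n$. The shape $\tilde\xi(\lambda)=\lambda/\tilde a(\lambda)$ is a strictly increasing bijection from $I_n$ onto $\R$.
\end{proposition}
\begin{proof}See Appendix \ref{app:profile}.\end{proof}

Thus the stationary points and local maxima of $L_n$ correspond to those of $\ell_n$, and $\ell_n''$ is the Schur complement of the $(a,b)$ block in the Hessian. A stationary point is a nondegenerate local maximum if $\ell_n''<0$. If the Hessian has a positive direction, then $\ell_n''>0$ and the point is a nondegenerate saddle. Since $|\log u|\le1+2\chi(u)$, the equations \eqref{eq:S12} also give
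\begin{equation}\label{eq:tight}
\av{|Z|}\le3,\qquad \av{u|Z|}\le4.
\end{equation}

We also need the profile at a fixed shape, $PL_n(\xi)=\sup_{\tau,\mu}L_n$. Maximizing over the scale gives $PL_n(-1)/n=-1-\log\av{Y_{(n)}-Y}$. For $\xi>0$ it gives, as in \citet{ZS}, $PL_n(\xi)/n=\sup_{\delta>0}\Pi(\xi,\delta)$, where
\begin{equation}\label{eq:Pi}
\Pi(\xi,\delta)=-1-\log\xi-\log\av{x^{-1/\xi}}-(1+1/\xi)\av{\log x},\qquad x_i=Y_i-Y_{(1)}+\delta.
\end{equation}

\begin{proposition}\label{prop:bound}
Let $1\le k<n$ and $\xi>0$ satisfy $\rho:=k(1+\xi)/n\le1$, and put $A_{n,k}=(n-k)^{-1}\sum_{i>k}\log(Y_{(i)}-Y_{(1)})$. Then
\[
PL_n(\xi)/n\le-1-A_{n,k}+\log(1+1/\xi)-(1-\rho)\log(1+\xi).
\]
\end{proposition}

\begin{lemma}\label{lem:compare}
Let $B>0$. If $\sup_{\Theta(B)}L_n>\max\{PL_n(-1),PL_n(B)\}$, then this supremum is attained, and only at local maxima of $L_n$.
\end{lemma}
\begin{proof}[Proofs]See Appendix \ref{app:profile}.\end{proof}

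\subsection{Score equations and Hessian}

For a given $\xi$, let $p(z)=(1-e^{-\xi z})/\xi$, with $p(z)=z$ if $\xi=0$, and let
\[
q(z)=\int_0^zp(t)\,dt,\qquad r(z)=2\int_0^zp(t)^2\,dt.
\]
Then $q\ge0$. From $p'=1-\xi p$ we get $p=z-\xi q$ and $p^2=2q-\xi r$. With $z=-\log u$, define
\[
\psi(u)=(u-1)q(z)+p(z)=(u-1-\xi)q(z)+z.
\]
Substituting for $q$ gives
\begin{equation}\label{eq:psi}
\xi^2\psi(u)=u^\xi(u-1-\xi)-(u-1)-\xi\{\chi(u)-1\}.
\end{equation}
Inside averages, $p,q,r$ are evaluated at $Z_i$, and $v_i=u_i^\xi$.

\begin{lemma}\label{lem:score}
A point of $\Omega_n$ is stationary if and only if \eqref{eq:S12} holds and $\av{\psi(u)}=0$. For $\xi\ne0$ the last equation can be replaced by
\begin{equation}\label{eq:S3}
\av{uv}=(1+\xi)\av{v}.
\end{equation}
In particular, stationary points have $\xi>-1$. At a stationary point, the Hessian of $-L_n/n$ in suitable local coordinates is the quadratic form
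\begin{equation}\label{eq:Q}
Q(h)=\big\langle u(h_1Z+h_2-h_3q)^2+h_1^2-2h_1h_3p+h_3^2\{(1-u)r-p^2\}\big\rangle.
\end{equation}
If $\xi\neq0$, it is, in other local coordinates,
\begin{equation}\label{eq:Qt}
\tilde Q(h)=\av{u(h_1Z+h_2+h_3v)^2}+h_1^2-2\xi h_1h_3\av{v}+\xi h_3^2\av{v^2(u-1-\xi)}.
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{app:profile}.\end{proof}

\section{Behavior of the sample near the support boundary}\label{sec:boundary}

Write $P_0=P_{(1,0,\xi_0)}$, and let $y_+$ and $y_-$ be the positive and negative parts of $y$. Consider a deterministic sequence of samples $Y_1,\dots,Y_n$, whose entries may depend on $n$. We call it \emph{regular} if the following conditions hold for large $n$.
\begin{enumerate}[label=(R\arabic*)]
\item The empirical distribution converges weakly to $P_0$, and $1+\xi_0Y_i>0$ for all $i$.
\item $\av{Y_+^c}=O(1)$ for some $c>0$, and $\av{Y_-^k}=O(1)$ for every $k>0$. If $\xi_0=0$, also $\av{Y_+^2+e^{kY_-}}=O(1)$ for every $k>0$.
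\item For every $\eps>0$ there are $c>0$ and sets $J_n$ of at most $n^\eps$ indices such that
\[
\frac1n\sum_{i\notin J_n}\big\{(Y_i-Y_{(1)})^{-c}+(Y_{(n)}-Y_i)^{-c}\big\}=O(1).
\]
\end{enumerate}
We call it \emph{separated} if, in addition,
\begin{enumerate}[label=(R4)]
\item $Y_{(2)}-Y_{(1)}\ge e^{-\sqrt n}$ for large $n$.
\end{enumerate}
Below, $C$ and $c$ are positive constants that may depend on the sequence but not on $n$ or $i$.

To normalize block maxima, let $V(t)=F^{\leftarrow}(e^{-1/t})$. The domain of attraction condition says that
\begin{equation}\label{eq:erv}
\frac{V(tx)-V(t)}{\sigma(t)}\to\frac{x^{\xi_0}-1}{\xi_0}\qquad(t\to\infty,\ x>0)
\end{equation}
for some positive function $\sigma$. This function is regularly varying with index $\xi_0$. One may take $\sigma=\xi_0V$ if $\xi_0>0$ and $\sigma=-\xi_0\{V(\infty)-V\}$ if $\xi_0<0$, and we do so \citep[Chapter 1 and Appendix B]{dHF}. If $M_i$ is the $i$th block maximum, put
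\begin{equation}\label{eq:normalize}
Y_i=\{M_i-V(m)\}/\sigma(m).
\end{equation}

\begin{proposition}\label{prop:regular}
Let $\xi_0\in\R$. Independent observations from $P_0$ are almost surely regular and separated. If $m/\log n\to\infty$, the maxima \eqref{eq:normalize} are almost surely regular. They are also almost surely separated if $F$ is H\"older continuous and $\log m=o(\sqrt n)$.
\end{proposition}
\begin{proof}See Appendix \ref{app:regular}.\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Throughout, $E$ is a standard exponential variable and $Y_*=(E^{-\xi_0}-1)/\xi_0$, so that $Y_*\sim P_0$. The expected log-density of $Y_*$ is $\Lambda_0=-1-(1+\xi_0)\gamma$.

\subsection{Step \ref{stepI}: the stationary points}

The Kullback--Leibler inequality identifies the maximum of the expected log-likelihood, but does not exclude other stationary points. The next result excludes them. It also gives the sign of the remaining score, which we need because the third score equation may survive the passage to the limit only as an inequality.

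\begin{proposition}[Population score]\label{prop:pop}
Let $\lambda\ne\xi_0$ lie in the closed interval with endpoints $0$ and $\xi_0$. Let $a>0$, $b\in\R$ and $\xi=\lambda/a>-1$. Suppose that $U=\exp\{-aT_\lambda(Y_*)-b\}$ satisfies $\Ex U=\Ex\chi(U)=1$ and that $\psi(U)$ is integrable. Then $\Ex\psi(U)<0$ if $\xi_0>0$, and $\Ex\psi(U)>0$ if $\xi_0<0$.
\end{proposition}
\begin{proof}See Appendix \ref{app:pop}.\end{proof}

\begin{proposition}[Location of the stationary points]\label{prop:locate}
Consider a regular sequence with any $\xi_0\in\R$. Let $\theta_n$, with shape $\xi_n$, be stationary points of $L_n$, defined along a subsequence.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\xi_n$ is bounded and $\liminf n(1+\xi_n)>0$, then $\theta_n\to(1,0,\xi_0)$ and $L_n(\theta_n)/n\to\Lambda_0$.
\item If $n(1+\xi_n)\to0$, then $\theta_n$ is eventually a nondegenerate saddle point.
\item If $\xi_n\to\infty$, then for every $\eps>0$, eventually $\xi_n>n^{1-\eps}$. If the sequence is separated, then $\xi_n\sim n/\log n$ and $\theta_n$ is eventually a nondegenerate saddle point.
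\end{enumerate}
\end{proposition}

\begin{proposition}[Local concavity]\label{prop:concave}
If $\xi_0>-1$, then in case \textup{(a)} the point $\theta_n$ is eventually a nondegenerate local maximum.
\end{proposition}
\begin{proof}[Proofs]See Appendix \ref{app:stationary}.\end{proof}

Proposition \ref{prop:concave} is proved by Fatou's lemma. It therefore covers $-1<\xi_0\le-1/2$, where the Fisher information is infinite.

\subsection{Step \ref{stepII}: the boundary values}

\begin{proposition}\label{prop:values}
Consider a regular sequence with $\xi_0>-1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\liminf n^{-1}\sup_{\Theta(\xi_0+1)}L_n\ge\Lambda_0>\limsup PL_n(-1)/n$.
\item $PL_n(n^{1-\eps})/n\to-\infty$ for every $\eps\in(0,1)$.
\item If the sequence is separated and $s\ge0$, then
\[
\frac{PL_n(B_n(s))}n\to
\begin{cases}\Lambda_0+\gamma+\log\xi_0-s,&\xi_0>0,\\-\infty,&\xi_0\le0.\end{cases}
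\]
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{app:values}.\end{proof}

\subsection{Completing the proofs}

By affine equivariance and Proposition \ref{prop:regular}, we may fix a regular sequence. Every sequence of stationary points has a subsequence that falls under one of the three cases of Proposition \ref{prop:locate}.

\begin{proof}[Proof of Theorem \ref{thm:bm}\textup{(A)}]
We use only regularity and $\xi_0>-1$, so the conclusion applies to GEV samples as well. By Proposition \ref{prop:values}(a)--(b) and Lemma \ref{lem:compare}, the supremum over $\Theta(n^{1-\eps})$ is eventually attained, and only at local maxima. Cases (b) and (c) of Proposition \ref{prop:locate} cannot occur for local maxima with $\xi\le n^{1-\eps}$. Hence every sequence of such maxima converges to $(1,0,\xi_0)$ and is eventually nondegenerate.

Suppose that there are two of them for infinitely many $n$. Then $\ell_n$ has a local minimum between them. Since $\tilde\xi$ is increasing, the corresponding stationary point has a shape tending to $\xi_0$. By Proposition \ref{prop:concave} it is eventually a nondegenerate local maximum, a contradiction.
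\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:unique}, \ref{thm:global} and \ref{thm:bm}\textup{(B)}]
Now the sequence is separated. Let $\xi_0>-1$, and let $\hat\theta_n$ be the local maximum just found. By Propositions \ref{prop:locate} and \ref{prop:concave}, every other stationary point eventually has $\ell_n''>0$. Since $\ell_n$ tends to $+\infty$ at both ends of $I_n$, there is such a point on each side of $\hat\theta_n$. Two on the same side would have another local maximum between them. So there are exactly three stationary points. As $\tilde\xi$ is increasing, the left saddle falls under case (b) of Proposition \ref{prop:locate} and the right saddle under case (c). This proves Theorem \ref{thm:unique}(A).

If $\xi_0<-1$, case (a) cannot occur, because $\xi_n>-1$. Eventually every stationary point has $\ell_n''>0$, and so there is exactly one. This proves Theorem \ref{thm:unique}(B).

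Return to $\xi_0>-1$, so that $L_n(\hat\theta_n)/n\to\Lambda_0$. If the limit in Proposition \ref{prop:values}(c) is less than $\Lambda_0$, Lemma \ref{lem:compare} shows that the only local maximum $\hat\theta_n$ is the unique maximizer over $\Theta(B_n(s))$. If the limit exceeds $\Lambda_0$, then $\hat\theta_n$ is not a maximizer. This proves Theorem \ref{thm:global}(A)--(B), and with it Theorem \ref{thm:bm}(B).

The inequality in Theorem \ref{thm:global}(C) follows from (B) if $\xi_0>e^{-\gamma}$, and is proved in Appendix \ref{app:critical} if $\xi_0=e^{-\gamma}$. The supremum is not attained, because a maximizer over an open set would be a second local maximum. Theorem \ref{thm:unique}(C) and Theorem \ref{thm:finite} are proved in Appendix \ref{app:weibull}.
\end{proof}

\section{Discussion}

For large GEV samples with $\xi_0>-1$, the words ``local maximum of the likelihood'' define a single estimator, with no reference to a compact set or to the true parameter. Any algorithm that stops at a local maximum has found it. The competition with $\hat\theta_n$ comes from a ridge, beyond the saddle at $\xi\sim n/\log n$, along which the fitted density has a spike at the smallest observation. Whether this ridge rises above $L_n(\hat\theta_n)$ before $\xi$ reaches $n-1$ depends on the sign of $\gamma+\log\xi_0$.

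Some questions remain. For block maxima we have not settled the single case $\xi_0=e^{-\gamma}$, $s=0$, where the first-order terms tie. We have also not treated serial dependence, although Propositions \ref{prop:locate}--\ref{prop:values} apply to any data that satisfy (R1)--(R4). Finally, our arguments use compactness and do not bound the sample size from which the conclusions hold. By Theorem \ref{thm:finite} no deterministic bound exists, since an affine image of its open set has positive probability under any GEV distribution.

\appendix

\section{Proofs concerning the profile likelihood}\label{app:profile}

\begin{lemma}\label{lem:cross}
Let $U_1,U_2$ be positive random variables with $\Ex U_j=\Ex\chi(U_j)=1$. Then $U_2/U_1$ is not a strictly increasing function of $U_1$.
\end{lemma}
\begin{proof}
Suppose it is. Since $\chi(1)=0$, $U_1$ is not constant, so $U_2\ne U_1$ with positive probability. As the means agree, there is $t>0$ with $(U_2-U_1)(U_1-t)\ge0$. By convexity,
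\[
\chi(U_2)-\chi(U_1)\ge\chi'(U_1)(U_2-U_1)\ge\chi'(t)(U_2-U_1),
\]
and the first inequality is strict where $U_2\ne U_1$. Taking expectations gives $0>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
The Hessian in $(a,b)$ is negative definite by \eqref{eq:L}. Since $z+e^{-z}\ge|z|$ and the $T_\lambda(Y_i)$ are not all equal, $L_n\to-\infty$ as $(a,b)$ leaves the compact subsets of $(0,\infty)\times\R$. Hence there is a unique maximizer, and it is smooth by the implicit function theorem. The equations $\partial_bL_n=0$ and $(a\partial_a+b\partial_b)L_n=0$ are \eqref{eq:S12}.

As $\lambda$ approaches an end of $I_n$, the numbers $\log(1+\lambda Y_i)$ stay bounded above and $t=-\min_i\log(1+\lambda Y_i)\to\infty$. The choice $a=|\lambda|/t$, $b=0$ gives $|Z_i|\le1$, so $\ell_n\ge t-n\log t-O(1)\to\infty$. At the maximizer, \eqref{eq:tight} gives
\[
|\log(1+\lambda Y_{(n)})-\log(1+\lambda Y_{(1)})|=|\tilde\xi|\,(Z_{(n)}-Z_{(1)})\le3n|\tilde\xi|,
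\]
so $|\tilde\xi|\to\infty$ as well.

The signs of $\tilde\xi$ and $\lambda$ agree. For $\lambda\ne0$, the derivative of $Z$ as a function of $y$ is $1/(|\xi||y-\beta|)$. Let $\lambda_1,\lambda_2$ have the same sign, with $|\lambda_1|<|\lambda_2|$, so that the second endpoint is closer to the data. If $|\tilde\xi(\lambda_2)|\le|\tilde\xi(\lambda_1)|$, the second fitted $Z$ is steeper than the first throughout $[Y_{(1)},Y_{(n)}]$. This contradicts Lemma \ref{lem:cross} under the empirical distribution. Hence $\tilde\xi$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Fix $\delta>0$ and put $\kappa=k/n$. Let $A\ge A_{n,k}$ be the mean of $\log x_{(i)}$ over $i>k$, and write the mean over $i\le k$ as $A-\xi\log t$. Then $\av{\log x}=A-\kappa\xi\log t$. Jensen's inequality in each group gives $\av{x^{-1/\xi}}\ge e^{-A/\xi}(1-\kappa+\kappa t)$. Therefore
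\[
\Pi(\xi,\delta)\le-1-\log\xi-A+\rho\log t-\log(1-\kappa+\kappa t).
\]
Since $\kappa\le\rho\le1$, the inequality of arithmetic and geometric means gives
\[
1-\kappa+\kappa t\ge(1-\rho)+\rho\,\frac{t}{1+\xi}\ge\Big(\frac t{1+\xi}\Big)^\rho.
\]
Thus $\Pi(\xi,\delta)\le-1-A_{n,k}-\log\xi+\rho\log(1+\xi)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Define $\lambda^-<0<\lambda^+$ by $\tilde\xi(\lambda^-)=-1$ and $\tilde\xi(\lambda^+)=B$. If $\theta\in\Theta(B)\cap\Omega_n$ has $\lambda>\lambda^+$, then $a\ge\lambda/B>\tilde a(\lambda)$. Moving $(a,b)$ along the segment towards $(\tilde a,\tilde b)$ increases $L_n$, and the segment meets $\xi=B$. So $L_n(\theta)\le PL_n(B)$. In the same way $L_n(\theta)\le PL_n(-1)$ if $\lambda<\lambda^-$. Under the hypothesis, the supremum therefore equals $\max_{[\lambda^-,\lambda^+]}\ell_n$, which is attained in $\Theta(B)$. Any maximizer has $-1<\xi<B$ and so is a local maximum.
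\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:score}]
Let $X_i=(Y_i-\mu)/\tau$, and use the local coordinates $h$ in which $Z_i$ becomes $Z_i^h=(1+h_1)T_{\xi+h_3}(X_i)+h_2$. Up to a constant, the $i$th term of $L_n$ is
\[
\log(1+h_1)-\log\{1+(\xi+h_3)X_i\}-Z_i^h-e^{-Z_i^h}.
\]
We have $X_i/(1+\xi X_i)=p(Z_i)$. Differentiating $T_\lambda(x)=\int_0^x(1+\lambda t)^{-1}dt$ in $\lambda$ gives
\[
Z^h=Z+(h_1Z+h_2-h_3q)+(-h_1h_3q+\tfrac12h_3^2r)+O(|h|^3).
\]
The first-order terms of $L_n/n$ give \eqref{eq:S12} and $\av{\psi(u)}=0$. The second-order terms give \eqref{eq:Q}, after replacing $\av{(u-1)q}$ by $-\av{p}$. Equation \eqref{eq:S3} follows from \eqref{eq:psi}.

For $\xi\ne0$, take instead $Z^h=(1+h_1)\xi^{-1}\log(e^{\xi Z}+\xi h_3)+h_2$, in which $h_3$ shifts the endpoint. The terms of $L_n$ are now $\log(1+h_1)-\log(1+\xi h_3v)-Z^h-e^{-Z^h}$ plus a constant, and
\[
Z^h=Z+(h_1Z+h_2+h_3v)+(h_1h_3v-\tfrac12\xi h_3^2v^2)+O(|h|^3).
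\]
Expanding, and using $\av{(u-1)v}=\xi\av v$, gives \eqref{eq:Qt}.
\end{proof}

\section{Proof of Proposition \ref{prop:regular}}\label{app:regular}

We may take $X_j=V(1/E_j')$ with independent standard exponential $E_j'$. Then $M_i=V(m/E_i)$, where for each $n$ the variables $E_1,\dots,E_n$ are independent and standard exponential. A sample from $P_0$ is the case $m=1$, $V(t)=(t^{\xi_0}-1)/\xi_0$, $\sigma(t)=t^{\xi_0}$. In that case the inequalities below hold with $t_0=0$.

By the theorem of \citet{HR}, if $\Ex f(E)^2<\infty$, then the probabilities that $|\av{f(E)}-\Ex f(E)|>\eta$ are summable for every $\eta>0$. So $\av{f(E)}\to\Ex f(E)$ almost surely, whatever the dependence between different $n$. Also $E_{\max}\le3\log n$ eventually, so $\min_im/E_i\to\infty$ for block maxima. Together with \eqref{eq:erv} and the monotonicity of $V$, this gives the weak convergence in (R1). For $\xi_0\neq0$, our choice of $\sigma$ gives $1+\xi_0Y_i=\sigma(m/E_i)/\sigma(m)>0$.

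Fix $\eta\in(0,1/8]$. Potter's bounds \citep[Proposition B.1.9]{dHF} state that, for some $t_0$ and all $t,tx\ge t_0$,
\[
\tfrac12x^{\xi_0}\min(x^\eta,x^{-\eta})\le\sigma(tx)/\sigma(t)\le2x^{\xi_0}\max(x^\eta,x^{-\eta}).
\]
By \eqref{eq:erv}, after enlarging $t_0$, the increments $V(2t)-V(t)$ and $V(t)-V((1-\eta)t)$ lie between $c\sigma(t)$ and $C\sigma(t)$ for $t\ge t_0$. Summing the first increment over dyadic scales gives
\[
(Y_i)_+\le CE_i^{-(\xi_0)_+-\eta},\qquad (Y_i)_-\le CE_i^{(\xi_0)_-+\eta}.
\]
These bounds imply (R2).

For (R3), let $J_n$ consist of the $i$ with $E_i>(1-\eta)^2\log n$ or $E_i<2n^{\eta-1}$. Its expected size is at most $n^{2\eta}+2n^\eta$. By Chernoff's bound and the Borel--Cantelli lemma, eventually
\[
|J_n|\le n^{3\eta},\qquad E_{\max}\ge(1-\eta)\log n,\qquad E_{\min}\le n^{\eta-1}.
\]
For $i\notin J_n$ we then have $E_{\max}\ge E_i/(1-\eta)$ and $E_{\min}\le E_i/2$. Consequently
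\[
\min(Y_i-Y_{(1)},\,Y_{(n)}-Y_i)\ge c\,\frac{\sigma(m/E_i)}{\sigma(m)}\ge c\min(E_i,E_i^{-1})^{|\xi_0|+1}.
\]
This gives (R3), since $\eta$ can be taken arbitrarily small.

If $F$ is H\"older with exponent $\kappa$, then $F^m$ is H\"older with constant at most $Cm$. So (R4) fails at $n$ with probability at most $Cn^2m\{\sigma(m)e^{-\sqrt n}\}^\kappa$. Since $\sigma(m)\le Cm^C$, this is summable when $\log m=o(\sqrt n)$. Every GEV distribution function is H\"older continuous, so this also covers samples from $P_0$. \qed

\section{Proof of Proposition \ref{prop:pop}}\label{app:pop}

We use the following case of the cut criterion of \citet{KN}.

\begin{lemma}\label{lem:cut}
Let $\Delta$ be a function on $(0,\infty)$, not almost everywhere zero, with $\Delta\le0$ on some interval and $\Delta\ge0$ elsewhere. Let $s$ be continuous and strictly increasing, with $\int\Delta=\int s\Delta=0$. Then $\int\phi(s)\Delta>0$ for every strictly convex $\phi$ for which $\phi(s)\Delta$ is integrable.
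\end{lemma}
\begin{proof}
The interval has endpoints $0<t_1<t_2<\infty$. Otherwise $\Delta$, or $\{s-s(t)\}\Delta$ for a suitable $t$, would have constant sign and integral zero. Subtract from $\phi$ its chord through $s(t_1)$ and $s(t_2)$. This leaves the integral unchanged and makes the integrand nonnegative, and not almost everywhere zero.
\end{proof}

We have $\Ex E=\Ex\chi(E)=1$. Let $G=-\log E$, whose density $g$ satisfies $g'(z)=(e^{-z}-1)g(z)$. Integration by parts gives
\begin{equation}\label{eq:stein}
\Ex\{(1-E)W(G)\}=\Ex W'(G)
\end{equation}
for smooth $W$ with $W'(G)$ integrable. Taking $W=q$ shows that $\Ex\psi(E)=0$ for every $\xi>-1$.

\medskip\noindent\textbf{A. Case $-1<\xi\le1$.} Write $U=\varphi(E)$, with $\varphi$ increasing. We have
\[
\frac{d\log U}{d\log E}=a\,\frac{1+\xi_0Y_*}{1+\lambda Y_*}.
\]
Suppose $\xi_0>0$, so that $\lambda<\xi_0$. The right side increases strictly with $Y_*$, so $\log U$ is a strictly concave function of $\log E$. Hence $\{t:\varphi(t)>t\}$ is an interval. The function $\Delta(t)=\Pr(E>t)-\Pr(U>t)$ is nonpositive on this interval, nonnegative elsewhere, and not almost everywhere zero.

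By \eqref{eq:psi}, and by continuity at $\xi=0$,
\[
\frac{d}{du}\,\frac{\psi''(u)}{\chi''(u)}=(1+\xi)\,u^{\xi-1}\,\frac{u^2+(3-\xi)u+1-\xi}{(u+1)^2}>0.
\]
So $\psi'$ is a strictly convex function of $\chi'$. Each of $f(u)=u$, $\chi(u)$, $\psi(u)$ is thus piecewise monotone, and Fubini's theorem gives $\Ex f(E)-\Ex f(U)=\int f'\Delta$. The first two choices give $\int\Delta=\int\chi'\Delta=0$. Lemma \ref{lem:cut} with $s=\chi'$ then gives $-\Ex\psi(U)=\int\psi'\Delta>0$.

If $\xi_0<0$, then $\log U$ is strictly convex in $\log E$, and the same argument applies to $-\Delta$.

\medskip\noindent\textbf{B. Case $\xi>1$.} Here $0<\lambda<\xi_0$. Put $\alpha=1/\xi$ and $\alpha_0=1/\xi_0$. An affine change of $Y_*$ gives a variable $X$ on $(0,\infty)$ such that
\[
E=K_0X^{-\alpha_0},\qquad U=K(1+X)^{-\alpha}
\]
with $K_0,K>0$. If $\alpha\le\alpha_0$, then $E/U$ would be a strictly increasing function of $U$, contrary to Lemma \ref{lem:cross}. So $\alpha_0<\alpha<1$.

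Let $f$ be the density of $X$. Multiplying the difference between the true and fitted logarithmic derivatives of the density by $x(1+x)$ gives
\[
H(x)=(1+x)(\alpha_0K_0x^{-\alpha_0}-1-\alpha_0)-x\{\alpha K(1+x)^{-\alpha}-1-\alpha\}.
\]
Since $\alpha>\alpha_0$, $H(x)\to\infty$ as $x\to\infty$. Moreover,
\[
H''(x)=\alpha_0^2K_0\,\frac{1+\alpha_0-(1-\alpha_0)x}{x^{\alpha_0+2}}+\alpha^2K\,\frac{(1-\alpha)x+2}{(1+x)^{\alpha+2}}.
\]
This is positive for $x\le x_0:=(1+\alpha_0)/(1-\alpha_0)$. For $x>x_0>1$, it is negative exactly when
\[
R(x)=\frac{(1+x)^{\alpha+2}(x-x_0)}{x^{\alpha_0+2}\{x+2/(1-\alpha)\}}
\]
exceeds a certain constant. The function $R$ is increasing there, because
\[
(\log R)'\ge-\frac3{x(x+1)}+\frac1{x-1}-\frac1{x+2}=\frac3{x^2+x-2}-\frac3{x^2+x}>0.
\]
So $H$ is convex up to some point and concave afterwards. On the concave part it is increasing, since it tends to infinity. Hence $\{H<0\}$ is an interval.

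Put $\Delta=Hf/x$ and $s=\log(1+x)$, and let $S=\log(1+X)$. For $\phi(s)=1$, $s$ or $e^{-s}$, integration by parts gives
\[
\int\phi(s)\Delta=\int\phi(s)(1+x)f'-\Ex\{\phi(S)(\alpha U-1-\alpha)\}=-\Ex\{\phi'(S)+\alpha(U-1)\phi(S)\}.
\]
Since $\alpha S=\log K-\log U$, the first two choices give $1-\Ex U$ times $\alpha$, and $\Ex\chi(U)-1$; both vanish. The third gives $-\alpha K^{-\xi}\Ex\{U^\xi(U-1-\xi)\}$, which is positive by Lemma \ref{lem:cut}. By \eqref{eq:psi}, $\Ex\psi(U)<0$. \qed

\section{Proofs concerning the stationary points}\label{app:stationary}

We pass to subsequences freely. Uniform integrability and weak convergence refer to the empirical distributions as $n\to\infty$, and $\av{f;A}$ is the average of $f$ times the indicator of $A$. We use Fatou's lemma in the following form. If the empirical law of $Z$ converges to that of $Z_*$, and the continuous functions $f_n$ are uniformly bounded below and converge locally uniformly to $f$, then $\liminf\av{f_n(Z)}\ge\Ex f(Z_*)$.

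\subsection{Compactness}

Let $(\lambda_n,a_n,b_n)$ be the coordinates of $\theta_n$. By (R1), $Y_{(1)}$ and $Y_{(n)}$ tend to the endpoints of the support of $P_0$. As $\lambda_n\in I_n$, we may assume $\lambda_n\to\lambda$, with $\lambda$ in the closed interval between $0$ and $\xi_0$. The empirical law of $T_{\lambda_n}(Y)$ converges to the nondegenerate law of $T_\lambda(Y_*)$. By \eqref{eq:tight}, $a_n$ and $b_n$ are therefore bounded. We may assume
\[
a_n\to a\ge0,\qquad b_n\to b,\qquad\xi_n\to\xi\in[-1,\infty].
\]
The empirical law of $u$ then converges to the law of $U=\exp\{-aT_\lambda(Y_*)-b\}$. By (R1), if $\lambda\ne\xi_0$, then
\begin{equation}\label{eq:oneside}
\min_iZ_i\ge-C\quad\text{when }\xi_0>0,\qquad\max_iZ_i\le C\quad\text{when }\xi_0<0.
\end{equation}

Put $w_i=1+\lambda_nY_i\le C(1+|Y_i|)$, so that $Z_i=b_n+\xi_n^{-1}\log w_i$ when $\xi_n\ne0$. Let $D_i=Y_i-Y_{(1)}$ if $\lambda_n\ge0$, and $D_i=Y_{(n)}-Y_i$ otherwise. Then $w_i\ge|\lambda_n|D_i$. If $w_i<1/2$, then $|\lambda_n|>1/(2|Y_i|)$. So in all cases
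\begin{equation}\label{eq:w}
w_i^{-1}\le2+2|Y_i|/D_i.
\end{equation}
By (R2), (R3) and the Cauchy--Schwarz inequality, for some $c>0$,
\begin{equation}\label{eq:logw}
\frac1n\sum_{i\notin J_n}e^{c|\log w_i|}=O(1).
\end{equation}

\subsection{Proof of Proposition \ref{prop:locate}(a)}

\emph{First, $\chi(u)$ is uniformly integrable.} There are three cases.

If $\xi>0$, then $Z_+\le C\log(2+Y_+)$, which is uniformly integrable by (R2). By \eqref{eq:S3} and Jensen's inequality,
\[
\av{u^{1+\xi_n}}\le(1+\xi_n)\av{u^{1+\xi_n}}^{\xi_n/(1+\xi_n)}.
\]
So $\av{u^{1+\xi_n}}$ is bounded, which controls the large values of $u$.

If $\xi<0$, then $u\le C(1+Y_-)^C$, so all positive powers of $u$ have bounded averages. By \eqref{eq:S3},
\[
(1+\xi_n)\av{e^{|\xi_n|Z}}=\av{u^{1+\xi_n}}\le1.
\]
This controls $Z_+$ if $\xi>-1$. If $\xi=-1$, then $1+\xi_n\ge c/n$, and it gives $\max_iZ_i\le C\log n$. The indices in $J_n$, taken with $\eps=1/2$, then contribute $o(1)$ to $\av{Z_+}$. The others are controlled by \eqref{eq:logw}.

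If $\xi=0$, then $\lambda=0$. The equation $\av{\psi(u)}=0$ gives $\av{(u-1-\xi_n)q}=-\av Z=O(1)$. Hence the two quantities
\[
N_+=\av{q;Z>1},\qquad N_-=\av{uq;Z<-1}
\]
are both bounded as soon as one of them is. If $\xi_0\ne0$, one of them is bounded by \eqref{eq:oneside}. If $\xi_0=0$ and $\xi_n\ge0$, then $Z\le C(1+Y_+)$ and $q(z)\le z^2/2$ for $z>0$, so $N_+$ is bounded by (R2). If $\xi_0=0$ and $\xi_n\le0$, then $Z\ge-C(1+Y_-)$ and $q(z)\le z^2/2$ for $z<0$, so $N_-$ is bounded by (R2). Now $q(z)/|z|$ increases with $|z|$ on each half-line and tends to $|z|/2$ as $\xi_n\to0$. So for each $K>1$, eventually
\[
\av{\chi(u);|Z|>K}\le3(N_++N_-)/K.
\]

In all three cases $\chi(u)$, and hence $u$ and $Z$, are uniformly integrable. Thus $\Ex U=\Ex\chi(U)=1$. In particular $U$ is not constant, so $a>0$ and $\xi=\lambda/a$.

\emph{Second, $\lambda=\xi_0$.} Suppose not, so that $\xi_0\neq0$ and \eqref{eq:oneside} holds. If $\xi_0>0$, then $\psi(u)-Z=(u-1-\xi_n)q$ is uniformly bounded above. Fatou's lemma shows that $\psi(U)$ is integrable and $\Ex\psi(U)\ge0$.

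If $\xi_0<0$, then $v$ is bounded when $\xi<0$. This rules out $\xi=-1$, because the left side of \eqref{eq:S3} would tend to $1$ and the right side to $0$. So $\xi>-1$. Now $\psi(u)-Z$ is uniformly bounded below, and Fatou's lemma shows that $\psi(U)$ is integrable and $\Ex\psi(U)\le0$. Both conclusions contradict Proposition \ref{prop:pop}.

Therefore $U=e^{-b}E^a$. Lemma \ref{lem:cross} gives $a=1$, and then $b=0$. Hence $\theta_n\to(1,0,\xi_0)$. Finally, \eqref{eq:L} and $\av Z\to\gamma$ give
\[
L_n(\theta_n)/n=\log a_n+\xi_nb_n-(1+\xi_n)\av Z-1\to\Lambda_0. \tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:locate}(b)}

Here $u\le C(1+Y_-)^2$, so $\av{uZ^2}$ is bounded. Also $\av{uv}=\av{u^{1+\xi_n}}\to1$, so $\av v\to\infty$ by \eqref{eq:S3}. The matrix of $\tilde Q$ has entries
\begin{equation}\label{eq:entries}
\tilde Q_{11}=1+\av{uZ^2},\qquad\tilde Q_{13}=\av{uvZ}-\xi_n\av v,\qquad\tilde Q_{33}=(1+\xi_n)\av{v^2(u-\xi_n)}.
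\end{equation}
Since $uv\le1+u$, \eqref{eq:tight} gives $\tilde Q_{13}\sim\av v$. Since $uv^2\le u+v$ and $\av{v^2}\le n\av v^2$,
\[
\tilde Q_{33}\le(1+\xi_n)\big(1+\av v+n\av v^2\big)=o(\av v^2).
\]
Thus $\tilde Q_{11}\tilde Q_{33}<\tilde Q_{13}^2$ eventually, and the Hessian of $L_n$ has a positive direction. \qed

\subsection{Proof of Proposition \ref{prop:locate}(c)}

Since $u_i=e^{-b_n}w_i^{-1/\xi_n}$, \eqref{eq:logw} shows that the indices outside $J_n$ contribute $e^{-b}+o(1)$ to $\av u$ and $\chi(e^{-b})+o(1)$ to $\av{\chi(u)}$. By (R2), $\max_i|Y_i|\le Cn^C$, so $\max_iZ_i\le C\log n$. Let $u_*=\max_iu_i$. By \eqref{eq:S3},
\[
u_*^{\xi_n}(u_*-1-\xi_n)\le n\max_{t>0}t^{\xi_n}(1+\xi_n-t)=n\,\xi_n^{\xi_n}.
\]
Hence $u_*\le(2+\xi_n)n^{1/\xi_n}$. If $\xi_n\le n^{1-2\eps}$ along a subsequence and $|J_n|\le n^\eps$, the indices in $J_n$ therefore contribute $o(1)$ to both averages. Then $e^{-b}=1$ and $\chi(1)=1$, which is false. This proves the first claim.

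Now assume (R4), and label the observations in increasing order. By \eqref{eq:w}, $|\log w_i|=O(\sqrt n)$ uniformly in $i\ge2$. As $\xi_n>n^{3/4}$, we get $u_i\to e^{-b}$ uniformly in $i\ge2$. By \eqref{eq:S12},
\[
u_1/n\to1-e^{-b},\qquad\chi(u_1)/n\to1-\chi(e^{-b}).
\]
The second limit forces $u_1/n\to0$. So $b=0$, $\chi(u_1)\sim n$ and $u_1\sim n/\log n$. In particular $v_i/v_1\le2^{-\xi_n}$ for $i\ge2$, and \eqref{eq:S3} gives
\[
u_1-1-\xi_n=\sum_{i\ge2}\frac{v_i}{v_1}(1+\xi_n-u_i)=O(n\xi_n2^{-\xi_n}).
\]
Hence $\xi_n\sim n/\log n$.

Evaluate \eqref{eq:Qt} at $h=(1,0,v_1^{-1}\log u_1)$. The quantity $Z_i+h_3v_i$ is zero for $i=1$ and uniformly $o(1)$ for $i\ge2$, so the first term is $o(1)$. The last term is $o(1)$ by the previous display. Finally, $2\xi_nh_3\av v\sim2\xi_n(\log u_1)/n\to2$. Thus $\tilde Q(h)\to-1$, and the Hessian of $L_n$ has a positive direction. \qed

\subsection{Proof of Proposition \ref{prop:concave}}

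Choose $\eta>0$ with $1+(1+\eta)\xi_0>0$. With $u=e^{-z}$, the identity $p^2=2q-\xi r$ gives
\[
k(z):=(1-u)r(z)-(1+\eta)p(z)^2=2\int_0^zp(t)\big[\{1+(1+\eta)\xi-e^{-z}\}p(t)-(1+\eta)\big]dt.
\]
We claim that $k\ge-C$ on $\R$, uniformly for $\xi$ near $\xi_0$. The function $p$ is increasing, with $p(\infty)=1/\xi$ if $\xi>0$ and $p(\infty)=\infty$ otherwise. So there is $t_0\ge1$ such that, for all $\xi$ near $\xi_0$, the square bracket is positive when $z\ge t\ge t_0$, and also when $z\le-t_0$ and $t\le-1$. These ranges of $t$ contribute positively to $k(z)$. The remaining bounded ranges of $t$ contribute at least $-C$, which proves the claim.

For a unit vector $h$, the integrand in \eqref{eq:Q} is therefore at least
\[
-2h_1h_3p+\eta h_3^2p^2-C\ge\tfrac12\eta h_3^2p^2-C-2/\eta.
\]
Suppose $Q(h^{(n)})\le0$ at $\theta_n$ for unit vectors $h^{(n)}\to h$. The empirical law of $Z$ converges to the law of $G=-\log E$. By Fatou's lemma the limiting integrand $f$, with $\xi=\xi_0$, satisfies $\Ex f(G)\le0$.

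If $h_3\ne0$ and $\Ex p(G)^2=\infty$, the lower bound above gives $\Ex f(G)=\infty$. Otherwise, either $h_3=0$ or \eqref{eq:stein} applies with $W=r$, and
\begin{equation}\label{eq:fisher}
\Ex f(G)=\Ex\big[E\{h_1G+h_2-h_3q(G)\}^2+\{h_1-h_3p(G)\}^2\big].
\end{equation}
This is positive because $1$, $z$ and $q(z)$ are linearly independent. Both cases are contradictions, so $Q$ is eventually positive definite. \qed

\section{Proofs concerning the boundary values}\label{app:values}

\subsection{Proof of Proposition \ref{prop:values}}

(a) If $\xi_0=0$, then (R1) and (R2) give $L_n(1,0,0)/n=-\av{Y+e^{-Y}}\to\Lambda_0$. Otherwise, take $\theta=(1,0,\xi)$ with $\xi=(1-\eta)\xi_0$ and $0<\eta\le1/2$. Then $w=1+\xi Y\ge\eta$ by (R1). The log-density $-(1+1/\xi)\log w-w^{-1/\xi}$ is uniformly integrable by (R2), so $L_n(\theta)/n$ tends to its expectation under $P_0$. At $Y_*$, the value of $w$ lies between $1$ and $E^{-\xi_0}$. By dominated convergence, this expectation tends to $\Lambda_0$ as $\eta\to0$. This proves the first inequality.

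If $\xi_0\ge0$, then $\av{Y_{(n)}-Y}\to\infty$, so $PL_n(-1)/n\to-\infty$. If $-1<\xi_0<0$, Fatou's lemma gives
\[
\liminf\av{Y_{(n)}-Y}\ge\Ex E^{|\xi_0|}/|\xi_0|=\Gamma(|\xi_0|).
\]
The strict convexity of $\log\Gamma$ and $\Gamma'(1)=-\gamma$ give $\log\Gamma(|\xi_0|)>(1+\xi_0)\gamma$. This proves the second inequality.

(b) Apply Proposition \ref{prop:bound} with $k=\lceil n^{\eps/2}\rceil$. Then $\rho\to0$, and $A_{n,k}\ge-C$ by (R3).

(c) Write $A_n=A_{n,1}$. By (R2), (R4), and (R3) with $\eps=1/4$, the negative parts of $\log(Y_{(i)}-Y_{(1)})$, $i\ge2$, are uniformly integrable. If $\xi_0\le0$, then $Y_{(1)}\to-\infty$, so $A_n\to\infty$ and Proposition \ref{prop:bound} gives the claim. If $\xi_0>0$, then $Y_{(1)}\to-1/\xi_0$ and the positive parts are uniformly integrable too. Hence
\[
-1-A_n\to-1-\Ex\log(E^{-\xi_0}/\xi_0)=\Lambda_0+\gamma+\log\xi_0.
\]
For $\xi=B_n(s)$ and $k=1$ we have $\rho=1-s/\log n$, so Proposition \ref{prop:bound} gives $PL_n(\xi)/n\le-1-A_n-s+o(1)$.

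For the lower bound, fix $K>0$ and take $\delta=(Kn)^{-\xi}$ in \eqref{eq:Pi}. By (R4), $\av{x^{-1/\xi}}\le K+e^{\sqrt n/\xi}$, and $\delta/(Y_{(2)}-Y_{(1)})\to0$. Therefore
\begin{align*}
\Pi(\xi,\delta)&\ge-1-\log\xi-\log(K+1)+\rho\log(Kn)-A_n+o(1)\\
&=-1-A_n-s-\log(1+1/K)+o(1).
\end{align*}
Letting $K\to\infty$ completes the proof. \qed

\subsection{The critical case of Theorem \ref{thm:global}(C)}\label{app:critical}

Let $\xi_0=e^{-\gamma}$ and $Y_i=(E_i^{-\xi_0}-1)/\xi_0$ for one independent sequence $E_1,E_2,\dots$. Almost surely, eventually $n^{-3}\le E_i\le3\log n$ for all $i\le n$. Consider the ball of radius $n^{-1/4}$ about $(\lambda,a,b)=(\xi_0,1,0)$. Since $Y_i/(1+\xi_0Y_i)=(1-E_i^{\xi_0})/\xi_0$, we have
\[
(1+\lambda Y_i)/(1+\xi_0Y_i)\to1,\qquad u_i/E_i\to1,
\]
uniformly in $i$ and on the ball. There, the third derivatives of the $i$th term of $L_n$ are bounded by $C(1+E_i+|\log E_i|)^C$. So the Hessian of $-L_n/n$ converges uniformly on the ball to the positive definite form \eqref{eq:fisher}.

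By the law of the iterated logarithm, the score at the center is $O((n\log\log n)^{1/2})$. Hence $L_n$ has a local maximum inside the ball, exceeding its value at the center by $O(\log\log n)$. This local maximum is $\hat\theta_n$ by Theorem \ref{thm:unique}(A). It follows that $L_n(\hat\theta_n)/n=\Lambda_0+O(n^{-1/3})$.

On the other hand, $Y_i-Y_{(1)}=\xi_0^{-1}E_i^{-\xi_0}\{1-(E_i/E_{\max})^{\xi_0}\}$. Using $\log(1-t)\le-t$ and the law of the iterated logarithm, we obtain
\[
A_n\le\xi_0\gamma-\log\xi_0-c(\log n)^{-\xi_0}.
\]
As $\delta\to0$, $\Pi(n-1,\delta)\to-1-A_n+\log\{n/(n-1)\}$. Since $\log\xi_0=-\gamma$, this limit is at least $\Lambda_0+c(\log n)^{-\xi_0}$. Thus, for all large $n$, there is $\delta>0$ with $n\Pi(n-1,\delta)>L_n(\hat\theta_n)$. By continuity, the inequality persists for $\xi$ slightly below $n-1$. \qed

\section{The case $\xi_0=-1$ and finite samples}\label{app:weibull}

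For $\xi<0$, put $\alpha=-1/\xi$ and $x_i=\beta-Y_i$. Then $u_i=e^\omega x_i^\alpha$ for some $\omega\in\R$, and
\begin{equation}\label{eq:weibull}
L_n/n=\log\alpha+\av{\omega+(\alpha-1)\log x-e^\omega x^\alpha}.
\end{equation}
This is strictly concave in $(\alpha,\omega)$. By Proposition \ref{prop:profile}, the maximizing $\alpha=\alpha(\beta)$ increases continuously from $0$ to $\infty$ as $\beta$ increases from $Y_{(n)}$ to $\infty$. It is the root of
\[
\Phi(\alpha)=\frac1\alpha+\av{\log x}-\frac{\av{x^\alpha\log x}}{\av{x^\alpha}}.
\]
The derivative of $\ell_n/n$ with respect to $\beta$ is
\[
S(\beta)=(\alpha-1)\av{x^{-1}}-\alpha\,\frac{\av{x^{\alpha-1}}}{\av{x^\alpha}},\qquad\alpha=\alpha(\beta).
\]

\subsection{Proof of Theorem \ref{thm:unique}(C)}

Put $\delta=\beta-Y_{(n)}$, so that $x_i=d_i+\delta$ with $d_i=Y_{(n)}-Y_i$. Under $P_0$ with $\xi_0=-1$, one $d_i$ is zero and the others are distributed as $n-1$ independent standard exponential variables.

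By Proposition \ref{prop:locate}, almost surely every sequence of local maxima has $\delta\to0$ and $\av v\le1/(1+\xi_n)=O(n)$. Since $v_i=\tau\alpha/x_i$, the latter gives $\delta\ge cn^{-2}$. So there is a deterministic sequence $\eta_n\to0$, with $\eta_n\geq1/n$, such that with probability tending to one all local maxima have $n^{-3}\le\delta\le\eta_n$. The estimates below are uniform on this range.

Let $\Phi_n$ be the value of $\Phi(1)$ computed from the $n-1$ positive $d_i$ in place of the $x_i$. By the delta method, $\sqrt n\,\Phi_n$ has a centered, nondegenerate normal limit. Using $\log(1+t)\le\sqrt t$, we get
\[
\Phi(1)=\Phi_n+O_P(\delta^{1/2}+n^{-1}\log n).
\]
Also $\Phi'(\alpha)\le-1/\alpha^2$, and $\Phi'=O_P(1)$ on $[1/2,2]$. Hence $\alpha-1$ has the same sign and order of magnitude as $\Phi(1)$. In particular $\alpha-1=O_P(n^{-1/2}+\delta^{1/2})$, and the last term of $S$ tends to $1$. From $(d_i+\delta)^{-1}\le\delta^{-1/8}d_i^{-7/8}$ we get $\av{x^{-1}}=1/(n\delta)+O_P(\delta^{-1/8})$. Therefore
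\[
S=\frac{\alpha-1}{n\delta}-1+o_P(1).
\]

The following statements hold with probability tending to one, orders of magnitude being understood in probability. For $\delta\ge n^{-5/4}$, $S$ is negative. For $\delta\le n^{-5/4}$, $\alpha-1$ has the sign of $\Phi_n$ and exact order $n^{-1/2}$. So if $\Phi_n<0$, there is no local maximum.

If $\Phi_n>0$, then $S>0$ at $\delta=n^{-3}$, and every zero of $S$ in the range has $\delta$ of exact order $n^{-3/2}$. At such a zero, $\av v$ has order $n^{1/2}$ and $\av{v^2}$ has order at least $n^2$. By \eqref{eq:entries}, $\tilde Q_{33}$ has order at least $n^{3/2}$, while $\tilde Q_{13}=O_P(n^{1/2})$ and $\tilde Q_{23}=\av{uv}\le1$. The $(h_1,h_2)$ block of $\tilde Q$ has bounded entries and determinant at least $1$. Hence $\tilde Q$ is positive definite. Every zero is thus a nondegenerate local maximum, so there is exactly one. Since $\Pr(\Phi_n>0)\to1/2$, the proof is complete. \qed

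\subsection{Proof of Theorem \ref{thm:finite}}

Write $\alpha_\nu$ and $S_\nu$ to show the dependence on the empirical distribution $\nu$. For fixed $\beta$, both depend continuously on the atoms and weights of $\nu$. We show by induction on $k$ that there are an empirical distribution $\nu$, with largest atom $y^*$, and points $y^*<\beta_1<\beta_1'<\dots<\beta_k<\beta_k'$ such that
\begin{equation}\label{eq:signs}
S_\nu(\beta_j)>0>S_\nu(\beta_j'),\qquad j=1,\dots,k.
\end{equation}
For $k=0$, any nonconstant sample will do.

Given $\nu$, let $\beta^\circ>y^*$ solve $\alpha_\nu(\beta^\circ)=1$. Since $S_\nu<0$ wherever $\alpha_\nu\le1$, there is $\eta>0$ such that $S_\nu<0$ on $(y^*,\beta^\circ+2\eta]$. All the existing $\beta_j$ lie to the right of this interval. Put $y'=\beta^\circ+\eta$. For small rational $t>0$, let $\nu_t$ consist of $(1-t)\nu$ and an atom of mass $t$ at $y'$. As $t\to0$, the signs in \eqref{eq:signs} persist, and $S_{\nu_t}(\beta^\circ+2\eta)<0$.

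Now take $\beta=y'+t^2$. Since $t\log t\to0$, the criterion \eqref{eq:weibull} for $\nu_t$ at $\beta$ converges, locally uniformly in $(\alpha,\omega)$, to the criterion for $\nu$ at $y'$. By strict concavity, $\alpha_{\nu_t}(\beta)\to\alpha_\nu(y')>1$. The new atom gives $\av{x^{-1}}\ge1/t$, while the last term of $S$ stays bounded. So $S_{\nu_t}(y'+t^2)\to+\infty$. The pair $y'+t^2<\beta^\circ+2\eta$ completes the induction.

For all large $n$, the weights of $\nu$ can be rounded to multiples of $1/n$ without changing the signs in \eqref{eq:signs}. These signs then hold on a neighborhood of the resulting sample in $\R^n$. For each sample in this neighborhood, the profile has a local maximum in every interval $(\beta_j,\beta_j')$. Each is a local maximum of $L_n$ with $\xi<0$, and $\xi>-1$ by Lemma \ref{lem:score}. \qed

\end{document}
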